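\documentclass[11pt,a4paper]{article}
\usepackage[top=2.9cm,bottom=4cm,left=3.4cm,right=3.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\calH}{\mathcal H}
\newcommand{\calK}{\mathcal K}
\newcommand{\calL}{\mathcal L}
\newcommand{\calM}{\mathcal M}
\newcommand{\calN}{\mathcal N}
\newcommand{\calO}{\mathcal O}
\newcommand{\calP}{\mathcal P}
\newcommand{\la}{\lambda}
\newcommand{\veps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\ds}{\dotplus}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

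\begin{document}
\begin{center}
{\LARGE\bf The length of products of selfadjoint operators}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.7cm}\noindent
{\bf Abstract:} We prove that every finite product of bounded selfadjoint operators in a separable infinite-dimensional Hilbert space is a product of four selfadjoint operators, and also of five non-negative operators. Both numbers are optimal. The fifth non-negative factor is needed precisely for the compact perturbations of scalars $\la\notin[0,\infty)$. The previously known bounds were six and eighteen, the latter dropping to seven for invertible operators.

\vspace{.3cm}\noindent
{\it Keywords:} Product of selfadjoint operators, non-negative operator, essential numerical range, definitizable pair

\section{Introduction}
Let $G_1,\ldots,G_n$ be bounded selfadjoint operators in a separable complex Hilbert space $\calH$, and let
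$$
T = G_1G_2\cdots G_n.
$$
For $n=2$ this representation says a good deal about $T$. The spectrum is invariant under complex conjugation, and if one factor is invertible, then $T$ is selfadjoint in a Krein space. Extending a theorem of H.\ Langer \cite{l}, T.Ya.\ Azizov, M.\ Denisov and F.\ Philipp \cite{adp} showed that $T$ has a spectral function with finitely many singularities whenever the pair $(G_1,G_2)$ is definitizable, for instance if one factor is non-negative. Recent work on products of two non-negative operators includes \cite{bh,cdmm}. As $n$ grows, the representation says less and less. One is led to ask from which length on further factors produce no new operators.

For matrices the answer is classical. H.\ Radjavi \cite{r1} proved that a matrix with real determinant is a product of four Hermitian matrices. By a theorem of C.S.\ Ballantine \cite{ba}, a matrix with positive determinant is a product of five positive definite matrices, and of four unless it is a non-positive scalar. The singular case is treated in \cite{w1}.

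In infinite dimensions, four selfadjoint factors suffice for unitary operators (P.R.\ Halmos and S.\ Kakutani \cite{hk}) and, more generally, for normal operators (Radjavi \cite{r2}). P.Y.\ Wu \cite{w2} showed that $T$ is a finite product of selfadjoint, or of non-negative, operators if and only if
\begin{equation}\label{e:adm}\tag{$*$}
\dim\ker T = \dim\ker T^*\quad\text{or}\quad\ran T\text{ is not closed},
\end{equation}
and that six selfadjoint or eighteen non-negative factors are then enough; see also the survey \cite{w3}. For invertible $T$, N.C.\ Phillips \cite{ph} reduced the number of non-negative factors to seven. The norm closures of the sets of products of non-negative operators were studied in \cite{klmr}, and an additive counterpart of the problem in \cite{m}. To our knowledge the bounds of Wu and Phillips have not been improved since, cf.\ the last section of \cite{cdmm}.

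Here we determine the optimal numbers. According to Theorem \ref{t:main}, every operator with \eqref{e:adm} is a product of four selfadjoint operators and of five non-negative operators. It is a product of four non-negative operators if and only if it is not of the form $\la + K$ with $K$ compact and $\la\notin[0,\infty)$. Apart from these exceptions, then, every finite product of selfadjoint operators is a product of just two operators to which the spectral theory of \cite{adp} applies. The central step is Theorem \ref{t:three}: an invertible operator is a product of \emph{three} non-negative operators as soon as zero is an interior point of its essential numerical range. This is an analogue of a criterion of Ballantine for matrices, with no condition in place of the one on the determinant. We do not attempt a full description of the products of two or three factors.

Our proof of Theorem \ref{t:three} does not exhibit the factors. We first show, by a surjectivity argument which exploits the absence of a trace, that the set of products of three non-negative operators has an interior point $\Omega$. Since the group of invertible operators is connected, it follows that $R\oplus\Omega\oplus\Omega\oplus\cdots$ is an interior point for \emph{every} invertible $R$. Voiculescu's theorem \cite{v} reduces the general case to this one. The separation of the spectra of triangular factors, which we use throughout, is borrowed from A.R.\ Sourour's approach to the matrix case \cite{s}. Compact perturbations of scalars require another tool, namely T.\ Kato's theory of smooth perturbations \cite{k}.

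Section \ref{s:pre} collects some reduction lemmas, and section \ref{s:three} is devoted to products of three factors. In section \ref{s:thin} we deal with compact perturbations of scalars. Operators which are not Fredholm are treated in section \ref{s:main}, where the main theorem is proved. In section \ref{s:appl} we return to definitizable pairs.

\section{Preliminaries}\label{s:pre}
All Hilbert spaces are complex and separable, and $\calH$ is always infinite-dimensional. Operators are bounded unless stated otherwise. If $X$ is an invertible operator, possibly between different spaces, we call $X^{-1}TX$ {\it similar} and $X^*TX$ {\it congruent} to $T$. The orthogonal projection onto a closed subspace $\calN$ is $P_\calN$, and $T_\calN := P_\calN T|\calN$ is the compression of $T$. An operator is {\it left Fredholm} if it has closed range and finite-dimensional kernel or, equivalently, a left inverse modulo compact operators. Such an operator maps closed subspaces onto closed subspaces.

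\begin{defn}
By $\calP_n$ ($\calP_n^+$) we denote the class of all products of $n$ bounded selfadjoint (non-negative, respectively) operators. An operator $T\in L(\calH)$ is {\it admissible} if it satisfies \eqref{e:adm}.
\end{defn}

These classes increase with $n$ and are stable under adjoints and finite orthogonal sums. The next lemma is well known.

\begin{lem}\label{l:basic}
The following statements hold.
\begin{enumerate}
\item[{\rm (i)}] $\calP_n$ and $\calP_n^+$ are invariant under congruence if $n$ is odd, and under similarity if $n$ is even.
\item[{\rm (ii)}] If a product of selfadjoint elements of a unital $C^*$-algebra is left invertible, then all factors are invertible.
\item[{\rm (iii)}] Every $T\in L(\calH)$ which belongs to some $\calP_n$ is admissible.
\end{enumerate}
\end{lem}
\begin{proof}
For (i) replace the factors $G_j$ alternately by $X^*G_jX$ and $X^{-1}G_j(X^*)^{-1}$. In (ii) the last factor is left invertible and selfadjoint, hence invertible, and we proceed by induction. If $T\in\calP_n$ were not admissible, then $T$ or $T^*$ would be left Fredholm with non-zero index. But (ii), applied in the Calkin algebra, shows that all factors are then Fredholm, and their indices vanish.
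\end{proof}

\begin{lem}\label{l:schur}
Let $S = \left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ and $A$ be invertible, and let $R := D - CA^{-1}B$ be the Schur complement of $A$. Then $R$ is invertible and the following statements hold.
\begin{enumerate}
\item[{\rm (i)}] $S$ is congruent to an upper triangular and to a lower triangular operator matrix with the diagonal entries $A$ and $R$.
\item[{\rm (ii)}] Let $\calP$ be one of the classes $\calP_3^+$, $\calP_4^+$, $\calP_4$. If $A,R\in\calP$, then $S\in\calP$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $S = L(A\oplus R)U$ with
$$
L = \mat I0{CA^{-1}}I,\qquad U = \mat I{A^{-1}B}0I.
$$
Thus $R$ is invertible, and $L^{-1}S(L^{-1})^*$ and $(U^{-1})^*SU^{-1}$ are as required in (i).

For (ii) recall that a triangular $2\times2$ operator matrix is similar to its diagonal if the diagonal entries have disjoint spectra \cite{ro}. Let $A = W_1W_2$ and $R = W_3W_4$ with $W_j\in\calP_2$ (or $\calP_2^+$). The $W_j$ are invertible by Lemma \ref{l:basic}(ii). So, for large $r>0$, each of the two triangular factors in
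$$
S = \big(L(rW_1\oplus W_3)\big)\big((r^{-1}W_2\oplus W_4)U\big)
$$
is similar to its diagonal and belongs to $\calP_2$ (or $\calP_2^+$). Finally, let $A = W_1G_1$ and $R = W_2G_2$ with $W_j\in\calP_2^+$ and $G_j\ge0$. By (i), $S$ is congruent to an operator
$$
\mat A{B'}0R = \mat{rW_1}{B'G_2^{-1}}0{W_2}\mat{r^{-1}G_1}00{G_2},
$$
and for large $r$ the first factor on the right is in $\calP_2^+$.
\end{proof}

The following lemma removes kernels and cokernels.

\begin{lem}\label{l:kernel}
Let $S\in L(\calH)$ have closed range, and let $\calM$ be a closed subspace. Assume that $\ker S$ and $\ker S^*$ have the same dimension, that their intersection is finite-dimensional and that their sum $\calL$ is closed. Assume further that $\calM\cap\calL = \{0\}$ and that $\calM + \calL$ is closed. Then there is a closed subspace $\calN\supset\calM$ with
\begin{equation}\label{e:compl}
\calH = \calN\ds\ker S = \calN\ds\ker S^*.
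\end{equation}
The compression $S_\calN$ is invertible. If it belongs to $\calP_n$ or $\calP_n^+$ for some $n\ge3$, then so does $S$.
\end{lem}
\begin{proof}
Put $\calL_0 := \ker S\cap\ker S^*$, $\calL_1 := \ker S\ominus\calL_0$ and $\calL_2 := \ker S^*\ominus\calL_0$. There is a unitary operator $J:\calL_1\to\calL_2$, and
$$
\calH = (\calM+\calL)^\perp\ds\calM\ds\calL_0\ds\calL_1\ds\calL_2
$$
is a topological direct sum. Hence $\calN := (\calM+\calL)^\perp\ds\calM\ds\{x + Jx : x\in\calL_1\}$ is closed and satisfies \eqref{e:compl}.

Let $E,F:\calH\to\calN$ be the projections along $\ker S$ and $\ker S^*$, respectively, and let $\iota:\calN\to\calH$ be the embedding. From $(Sx,y) = (SEx,Fy)$ we get $S = F^*S_\calN E$. Both $F^*$ and $S|\calN = F^*S_\calN$ map $\calN$ bijectively onto $\ran S$, so $S_\calN$ is invertible. The operators $F\iota$, $\iota^*\iota$ and $\iota^*E^*$ all equal the identity of $\calN$. Therefore $S_\calN = G_1\cdots G_n$ with $n\ge3$ implies
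$$
S = (F^*G_1F)(\iota G_2\iota^*)\cdots(\iota G_{n-1}\iota^*)(E^*G_nE),
$$
and the last assertion follows.
\end{proof}

With $\calM = \{0\}$ the lemma applies to every Fredholm operator of index zero. In this case $\calN$ has finite codimension.

The {\it essential numerical range} $W_e(S)$ of $S\in L(\calH)$ consists of all limits of sequences $(Sx_n,x_n)$ with $(x_n)$ orthonormal. We use the following facts from \cite{fsw}. The set $W_e(S)$ is the intersection of the closures of the numerical ranges of the compressions of $S$ to closed subspaces of finite codimension. It is also the set of values which the states of the Calkin algebra take at the class of $S$. In particular, it is non-empty, compact and convex, and it equals $\{\la\}$ if and only if $S-\la$ is compact.

By convexity, $0\in\Int W_e(S)$ holds if there is $w\ne0$ such that
\begin{equation}\label{e:discs}
\operatorname{dist}\big(\zeta w,W_e(S)\big)\le|w|/2\quad\text{for }\zeta = 1,i,-1,-i.
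\end{equation}
Indeed, since $1/2<1/\sqrt2$, every open halfplane whose boundary passes through zero then meets $W_e(S)$. The next lemma contains variants of known results, cf.\ \cite{bo} for (i) and \cite{as} for (ii).

\begin{lem}\label{l:we}
Let $S\in L(\calH)$.
\begin{enumerate}
\item[{\rm (i)}] If $0\in\Int W_e(S)$, there is $c>0$ such that every operator $X$ in a Hilbert space $\calK$ has the form $X = Z^*SZ$ with $Z:\calK\to\calH$ and $\|Z\|^2\le c\|X\|$.
\item[{\rm (ii)}] If $S$ is not a compact perturbation of a scalar, then $S$ is similar to an operator $S'$ with $0\in\Int W_e(S')$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Choose $r>0$ such that the four points $ri^k$ lie in $\Int W_e(S)$. Numerical ranges being convex, these points belong to the numerical range of each compression of $S$ to a subspace of finite codimension. So we find inductively unit vectors $x_n$ with $(Sx_n,x_n) = ri^n$ which are orthogonal to $x_m$, $Sx_m$ and $S^*x_m$ for $m<n$. For $k=0,\ldots,3$ let $V_k$ be an isometry from $\calK$ into the closed span of $\{x_n : n\equiv k\bmod 4\}$. Then $V_k^*SV_l = \delta_{kl}\,ri^k$. Write $X = \sum_{k=0}^3i^kX_k$ with $0\le X_k\le\|X\|$. The operator $Z := r^{-1/2}\sum_kV_kX_k^{1/2}$ has the desired properties with $c = 4/r$.

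(ii) There are distinct points $\alpha,\beta\in W_e(S)$. Choose an orthonormal system $u_1,v_1,u_2,v_2,\ldots$ with $(Su_n,u_n)\to\alpha$, $(Sv_n,v_n)\to\beta$ and $v_n\perp Su_n,S^*u_n$. For $x_n := (u_n+v_n)/\sqrt2$ and $y_n := (u_n-v_n)/\sqrt2$ we have $(Sx_n,y_n)\to(\alpha-\beta)/2$. Let $X$ be equal to $t\ge1$ on the closed span of the $y_n$ and to the identity on its orthogonal complement. With $S' := XSX^{-1}$, $|\zeta|=1$ and $z_n := (\zeta x_n+y_n)/\sqrt2$ we obtain
$$
\big|(S'z_n,z_n) - \tfrac12\zeta t\,(Sx_n,y_n)\big|\le\tfrac32\|S\|.
$$
For large $t$ this gives \eqref{e:discs} for $S'$ with $w = t(\alpha-\beta)/4$.
\end{proof}

\section{Products of three non-negative operators}\label{s:three}
Denote by $\calO$ the class of all invertible operators which have a norm neighborhood contained in $\calP_3^+$. This class is open and invariant under congruence. In Lemma \ref{l:schur} the operators $A$ and $R$ depend continuously on $S$. Hence, in the notation of that lemma,
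\begin{equation}\label{e:open}
A,R\in\calO\quad\Longrightarrow\quad S\in\calO.
\end{equation}
Because of the determinant, $\calO$ contains no finite matrices. The situation changes in infinite dimensions. The use of isometries in the following proof is familiar from the theory of sums of commutators, see, e.g., \cite{po}.

\begin{lem}\label{l:omega}
There is an operator $\Omega\in\calO$ in $\calH^4$ with $0\in\Int W_e(\Omega)$.
\end{lem}
\begin{proof}
Let $u_1,u_2$ be isometries in $\calH$ with orthogonal ranges, and put
$$
P := \begin{pmatrix}1&0&0&0\\0&2&0&0\\0&0&3&0\\0&0&0&400\end{pmatrix},\qquad
Q := \begin{pmatrix}4&1&1&1\\1&4&u_1&u_2\\1&u_1^*&4&0\\1&u_2^*&0&4\end{pmatrix},\qquad\Omega := QP.
$$
As $\|Q-4\|\le3$, both $P$ and $Q$ are non-negative and invertible. For a unit vector $y\in\calH$, $|\zeta|=1$ and $x = (\ol\zeta y,0,0,y/20)$ one computes
$$
(\Omega x,x) = 20\zeta + 8 + \ol\zeta/20.
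$$
Letting $y$ run through an orthonormal sequence we obtain \eqref{e:discs} with $w = 20/\|x\|^2$. Hence $0\in\Int W_e(\Omega)$.

Write $[X,Y] := XY-YX$. We claim that the linear space
$$
\mathcal R := \{[P,X]+[Y,Q] : X,Y\in L(\calH^4)\}
$$
is all of $L(\calH^4)$. Let $\mathcal A$ be the unital algebra generated by $P$ and $Q$, no closure being taken. The identity $[ab,X] = [a,bX]+[b,Xa]$ shows that $[a,X]\in\mathcal R$ for all $a\in\mathcal A$ and all $X$. The diagonal matrix units are polynomials in $P$, and the first row and column of $Q$ yield the remaining matrix units. It follows that $\mathcal A$ contains $U_1^*$ and $U_2^*$, where $U_j := u_j\oplus u_j\oplus u_j\oplus u_j$. Consequently, for every $X$,
$$
X - \tfrac12\big(U_1XU_1^* + U_2XU_2^*\big) = \tfrac12[U_1^*,U_1X]+\tfrac12[U_2^*,U_2X]\in\mathcal R.
$$
Since $U_1$ and $U_2$ have orthogonal ranges, the left hand side is $(I-\Theta)X$ with a linear map $\Theta$ of norm $1/2$. Thus $I-\Theta$ is surjective, which proves the claim.

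Now consider the map $(G_1,G_2,G_3)\mapsto G_1G_2G_3$ on the real Banach space of triples of selfadjoint operators. For selfadjoint $X,Y,H$ its derivative at $(Q,I,P)$ sends $(QYQ,H,PXP)$ to
\begin{equation}\label{e:der}
Q\,(YQ + H + PX)\,P.
\end{equation}
The imaginary part of the middle factor is $\frac1{2i}([P,X]+[Y,Q])$. Given a selfadjoint $E$, the claim provides $X,Y$ with $2iE = [P,X]+[Y,Q]$. Taking skew-adjoint parts, we may replace $X$ and $Y$ by their real parts. The real part of the middle factor in \eqref{e:der} can then be prescribed by the choice of $H$. So the derivative is surjective.

By the theorem of Graves \cite{g}, a $C^1$-map between Banach spaces with surjective derivative at a point maps neighborhoods of this point onto neighborhoods of its image. All triples close to $(Q,I,P)$ consist of non-negative operators, and therefore $\Omega\in\calO$.
\end{proof}

We fix $\Omega$ and write $\Omega_n$ for the orthogonal sum of $n$ copies of it, $0\le n\le\infty$.

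\begin{prop}\label{p:absorb}
For every invertible operator $R$ we have $R\oplus\Omega_\infty\in\calO$.
\end{prop}
\begin{proof}
Let $\mathcal S$ be the set of all invertible $R\in L(\calH)$ such that $R\oplus\Omega_n\in\calO$ for some finite $n$. It is open and contains a unitary copy of $\Omega$. We show that it is closed in the group of invertible operators.

Let $R$ be invertible and $R_j\to R$ with $R_j\in\mathcal S$. By Lemma \ref{l:we}(i) there are operators $Z_j\to0$ with $Z_j^*\Omega Z_j = R_j-R$. Then
$$
\mat I{Z_j^*}0I\mat R00\Omega\mat I0{Z_j}I = \mat{R_j}{Z_j^*\Omega}{\Omega Z_j}\Omega.
$$
The Schur complements $\Omega'_j := \Omega-\Omega Z_jR_j^{-1}Z_j^*\Omega$ tend to $\Omega$. Fix $j$ with $\Omega'_j\in\calO$, and then $n$ with $R_j\oplus\Omega_n\in\calO$. The operator $R\oplus\Omega_{n+1}$ is congruent to a matrix with upper left entry $R_j\oplus\Omega_n$ and Schur complement $\Omega_j'$. By \eqref{e:open} it lies in $\calO$, that is, $R\in\mathcal S$.

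The group of invertible operators is connected, so it coincides with $\mathcal S$. Apply this to $R\oplus\Omega_\infty$ in place of $R$, and note that $\Omega_\infty\oplus\Omega_n$ is unitarily equivalent to $\Omega_\infty$.
\end{proof}

We need the following form of Voiculescu's theorem \cite{v}. Let $s$ be the class of $S\in L(\calH)$ in the Calkin algebra, and let $\varrho$ be a unital $*$-representation of the unital $C^*$-algebra generated by $s$ in a separable Hilbert space. Then $S\oplus\varrho(s)$ is a norm limit of operators which are unitarily equivalent to $S$.

\begin{thm}\label{t:three}
Let $S\in L(\calH)$ be a Fredholm operator of index zero with $0\in\Int W_e(S)$. Then $S$ is a product of three non-negative operators.
\end{thm}
\begin{proof}
Compression to a subspace of finite codimension does not change $W_e(S)$. By Lemma \ref{l:kernel} we may therefore assume that $S$ is invertible. Choose $\varrho$ faithful and of infinite multiplicity, and put $S' := \varrho(s)$. Then $S'$ is invertible. As the range of $\varrho$ contains no non-zero compact operator, $W_e(S') = W_e(S)$.

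By Lemma \ref{l:we}(i) we have $Z^*SZ = \Omega_\infty$ for some $Z$, which is necessarily left invertible. Together with the embedding of $(\ran Z)^\perp$, it forms an invertible row operator. So $S$ is congruent to a matrix with upper left entry $\Omega_\infty$, and the same is true of $S'$. We now apply Lemma \ref{l:schur}(i), using the upper triangular form for $S$ and the lower triangular form for $S'$. After interchanging the two components in the latter, we find that $S$ and $S'$ are congruent to
$$
\mat{\Omega_\infty}{*}0R\qquad\text{and}\qquad\mat{R'}{*}0{\Omega_\infty},
$$
respectively, with invertible $R$ and $R'$. Hence $S\oplus S'$ is congruent to
$$
\mat{\Omega_\infty\oplus R'}{*}0{R\oplus\Omega_\infty}.
$$
Proposition \ref{p:absorb} and \eqref{e:open} give $S\oplus S'\in\calO$. By Voiculescu's theorem, some operator unitarily equivalent to $S$ lies in $\calP_3^+$.
\end{proof}

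\begin{cor}\label{c:fred}
A Fredholm operator $T\in L(\calH)$ of index zero which is not a compact perturbation of a scalar belongs to $\calP_4^+$.
\end{cor}
\begin{proof}
By Lemma \ref{l:we}(ii) and Theorem \ref{t:three}, $T$ is similar to an element of $\calP_3^+\subset\calP_4^+$. Now use Lemma \ref{l:basic}(i).
\end{proof}

\section{Compact perturbations of scalars}\label{s:thin}
This section rests on a special case of a theorem of Kato \cite[Theorems 1.5 and 5.1]{k}. Let $M$ be a possibly unbounded selfadjoint operator, and let $A$ be a bounded operator with
\begin{equation}\label{e:kato}
\kappa := \sup_{z\notin\R}\|A(M-z)^{-1}A^*\|<\infty.
\end{equation}
Then $M + A^*CA$ is similar to $M$ for each bounded $C$ with $\kappa\|C\|<1$.

\begin{lem}\label{l:small}
There is $\veps>0$ such that every compact $K\in L(\calH)$ with $\|K\|<\veps$ satisfies
\begin{enumerate}
\item[{\rm (i)}] $I+K\in\calP_3^+$,
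\item[{\rm (ii)}] $\la(I+K)\in\calP_4$ for all $\la\in\C\setminus\{0\}$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i) put $\Delta := (1,2)$ and $g(t) := \sqrt t$. For (ii) put $\Delta := \R$ and $g(t) := t+i$. In both cases let $M$ be the multiplication by $t$ in $L^2(\Delta)\otimes\ell^2$. Choose an orthonormal basis $(\varphi_j)_{j\ge0}$ of $L^2(\Delta)$ in $C_c^\infty(\Delta)$, and let $P_j$ be the orthogonal projection onto $\varphi_j\otimes\ell^2$. The Cauchy transform of a smooth function with compact support is bounded, so
$$
c_{jk} := \sup_{z\notin\R}\left|\int_\Delta\frac{|g(t)|^2\varphi_k(t)\ol{\varphi_j(t)}}{t-z}\,dt\right|<\infty.
$$
Let $1 = b_0\ge b_1\ge\ldots>0$ decrease so fast that $\sum b_jb_kc_{jk}$ and $\sum b_j\|g\varphi_j\|$ converge. Put $B := \sum b_jP_j$ and define the bounded operator $A$ by $A^* := \ol g(M)B$. Then \eqref{e:kato} holds. None of these objects depends on $K$.

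Let $K\ne0$ be compact. Since $K$ and $K^*$ map orthonormal sequences to null sequences, we can split $\calH$ into infinite-dimensional orthogonal subspaces $\calH_0,\calH_1,\ldots$ such that $K|\calH_j$ and $K^*|\calH_j$ have norm at most $4^{-j}b_j^2\|K\|$ for $j\ge1$. (Span these $\calH_j$ by disjoint, sufficiently sparse subsequences of an orthonormal basis.) Identify $\calH_j$ with $\ran P_j$. Then $K = BCB$, where
$$
C := \sum_{j,k\ge0}\frac{P_jKP_k}{b_jb_k},\qquad\|C\|\le\sum_{j\ge0}(2j+1)4^{-j}\|K\|\le3\|K\|.
$$

(i) The operator $M(I+K)$ is similar to $M + M^{1/2}KM^{1/2} = M+A^*CA$, and hence to $M$ if $\|K\|$ is small. Thus $M(I+K)\in\calP_2^+$ and $I+K\in\calP_3^+$.

(ii) Put $R := (M+i)^{-1}$, $V := I-2iR$ and $Q := ARA^*$. Then $AR = B$ and $RA^* = VB$. For small $\|K\|$ we can define
$$
C_1 := \tfrac1{2i}C,\qquad C_2 := C_1(I-QC_1)^{-1},\qquad M' := M+A^*C_2A,
$$
and $M'$ is similar to $M$. Since $C_2(I+QC_2)^{-1} = C_1$, we have $(M'+i)^{-1} = R-RA^*C_1AR$. Therefore
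$$
I-2i(M'+i)^{-1} = V + VBCB = V(I+K)
$$
is similar to $V$. The Cayley transform $V$ of $M$ is unitarily equivalent to the bilateral shift in $\ell^2(\mathbb Z)\otimes\ell^2$, and so is $\la|\la|^{-1}V^{-1}$. This shift is the product of the selfadjoint operators induced by the reflections $j\mapsto1-j$ and $j\mapsto-j$. Hence both factors in $\la(I+K) = (\la V^{-1})\big(V(I+K)\big)$ belong to $\calP_2$.
\end{proof}

\begin{prop}\label{p:thin}
Let $K\in L(\calH)$ be compact and $\la\ne0$. Then $I+K\in\calP_4^+$ and $\la(I+K)\in\calP_4$.
\end{prop}
\begin{proof}
By Lemma \ref{l:kernel} we may assume that $I+K$ is invertible. The numbers $\gamma$ for which $I+\gamma K$ is not invertible form a closed discrete set, so there is a path from $0$ to $1$ which avoids them. On this path we choose points $0 = \gamma_0,\ldots,\gamma_m = 1$ such that, with $\veps$ from Lemma \ref{l:small}, $\delta_j := \gamma_j-\gamma_{j-1}$ and $K_j := K(I+\gamma_jK)^{-1}$,
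$$
\|\delta_jK_{j-1}\|<\min\{\veps,1\},\qquad j=1,\ldots,m.
$$
Consider the operator $S := I+(\delta_lK)_{k,l=1}^m$ in $\calH^m$, and perform block Gaussian elimination, that is, pass repeatedly to the Schur complement of the upper left entry (the pivot). As $K_{j-1}(I+\delta_jK_{j-1})^{-1} = K_j$, the matrix obtained after $j$ steps is $I+(\delta_lK_j)_{k,l>j}$. So the pivots are the operators $I+\delta_jK_{j-1}$. By continuity, every operator close to $S$ has invertible pivots at distance less than $\veps$ from the identity.

The scalar matrix $(\delta_l)_{k,l=1}^m$ is an idempotent of rank one. Hence $S$ is similar to $I+(K\oplus0\oplus\cdots\oplus0)$. An operator $F$ of finite rank in $\calH$ is unitarily equivalent to $F\oplus0\oplus\cdots\oplus0$. Approximating $K$ by such operators, we see that $S$ is a limit of operators similar to $I+K$. Thus $I+K$ is similar to an operator $S'$ whose pivots are invertible and of the form $I+K'_j$ with $\|K_j'\|<\veps$. The $K'_j$ are compact because $S'-I$ is. Lemma \ref{l:small} and repeated application of Lemma \ref{l:schur}(ii) yield $S'\in\calP_4^+$ and $\la S'\in\calP_4$, and Lemma \ref{l:basic}(i) completes the proof.
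\end{proof}

\section{Products of four and five operators}\label{s:main}
It remains to consider operators which are not Fredholm. Here we modify the polar decomposition until its first factor falls under Theorem \ref{t:three}.

\begin{prop}\label{p:sing}
If $T\in L(\calH)$ is admissible and not Fredholm, then $T\in\calP_4^+$.
\end{prop}
\begin{proof}
Passing to $T^*$ if necessary, we assume $\dim\ker T\le\dim\ker T^*$. Then $T = V|T|$ with an isometry $V$, which we take to be unitary if the two dimensions agree. Put $k := \dim\ker V^*\le\infty$. One of the following cases occurs:
\begin{enumerate}
\item[(A)] $\dim\ker T = \infty$ and $k=0$,
\item[(B)] $\dim\ker T<\infty$ and $\ran T$ is not closed.
\end{enumerate}
In step 1 we replace $|T|$ by a diagonal operator $D$ and split the space. In steps 2 and 3 we construct a factorization $D = YG$ with $G\ge0$. The resulting first factor of $T$ is shown to be in $\calP_3^+$ in step 4.

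\medskip
{\bf 1.} There are an invertible operator $X$ with $X-I$ compact, an orthonormal basis $(e_j)$ and numbers $d_j\ge0$ such that
$$
|T| = XDX^*,\qquad De_j = d_je_j.
$$
To see this, let $Q_m$ be the part of $|T|$ in its spectral subspace for the interval $(2^{-m}\|T\|,2^{1-m}\|T\|]$, $m\ge1$. By the Weyl--von Neumann theorem there are diagonal selfadjoint operators $D_m$ with $Q_m-D_m$ compact and arbitrarily small. As $Q_m$ is invertible, we can arrange that $D_m$ is positive and invertible and that $X_m := Q_m^{1/2}D_m^{-1/2}$ satisfies $\|X_m-I\|\le2^{-m}$. The operators $X_m-I$ are compact. Take orthogonal sums, with $X = I$ and $D=0$ on $\ker T$.

In case (A) infinitely many $d_j$ vanish. In case (B) only finitely many vanish, and the positive $d_j$ accumulate at zero. The left essential spectrum of $V$ contains some point $\la$. Then $V-\la$ is not bounded below on any subspace of finite codimension, and $|\la|=1$. We choose inductively finite sets $J_n\subset\N$, indices $p_n$ and vectors $\xi_n,\eta_n\in\operatorname{span}\{e_j : j\in J_n\}$ such that the sets $J_1,\{p_1\},J_2,\{p_2\},\ldots$ are mutually disjoint and
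\begin{equation}\label{e:choice}
\|\xi_n\| = 1,\qquad\|(V-\la)\xi_n\|\le2^{-n},\qquad D\eta_n = d_{p_n}\xi_n,\qquad\|\eta_n\|\le2^{-n}.
\end{equation}
At each stage $J_n$ and $\xi_n$ are chosen first. In case (A) we then take $p_n$ with $d_{p_n} = 0$ and put $\eta_n = 0$. In case (B) we use only indices with $d_j>0$ and take $d_{p_n}$ sufficiently small. Note that \eqref{e:choice} implies $d_{p_n}\to0$. Put $f_n := e_{p_n}$.

Divide $\N$ into an infinite set $\Lambda_0$ and $k$ further infinite sets $\Lambda_1,\Lambda_2,\ldots$. Let $\calH_l$ be the closed span of the $e_j$ with $j\in J_n\cup\{p_n\}$ for some $n\in\Lambda_l$. These subspaces are mutually orthogonal and reduce $D$. The part of $D$ in any of them is again denoted by $D$.

\medskip
{\bf 2.} In $\calH_0$ define
$$
F := 4\sum_{n\in\Lambda_0}(\cdot,f_n)\xi_n,\qquad F' := 4\sum_{n\in\Lambda_0}(\cdot,\eta_n)f_n.
$$
Then $F^2 = F'^2 = 0$, the operator $F'$ is compact, and $DF^* = F'D$ by \eqref{e:choice}. Hence the non-negative operator $G_0 := (I-F)D(I-F)^*$ equals $(I-F)(I-F')D$. This gives $D = Y_0G_0$ in $\calH_0$ with the invertible operator
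$$
Y_0 := (I+F')(I+F).
$$

\medskip
{\bf 3.} Let $l\ge1$, so that we are in case (B). The operator $D$ is injective but not surjective in $\calH_l$. Fix $n_l\in\Lambda_l$ and a unit vector $w\in\calH_l\setminus D\calH_l$ with $\|w-\xi_{n_l}\|\le1/4$. With $s := 4\|D\|$, where $\|D\|$ is the norm in $\calH$, define
$$
\Gamma:\calH_l\to\calH_l\oplus\C,\qquad\Gamma x := \big(Dx,\,s(x,w)\big).
$$
Both $\Gamma$ and its adjoint $\Gamma^*(y,a) = Dy+saw$ are injective. Thus $\Gamma = WG_l$ with a unitary $W$ and $G_l := (D^2+s^2P)^{1/2}$, where $P := (\cdot,w)w$. Let $Y_l$ be the first component of $W$. Then $D = Y_lG_l$ in $\calH_l$, and $Y_l$ is a coisometry whose kernel is spanned by the unit vector $v_l := W^*(0,1)$.

The square root is operator monotone, so $sP\le G_l\le sP+\|D\|$. In particular, $\|G_l\|\le5\|D\|$. Moreover, $G_lv_l = \Gamma^*(0,1) = sw$, whence
$$
s\,|1-(v_l,w)| = \|(G_l-sP)v_l\|\le\|D\|.
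$$
It follows that $|(v_l,w)|\ge3/4$ and
\begin{equation}\label{e:half}
|(v_l,\xi_{n_l})|\ge1/2.
\end{equation}

\medskip
{\bf 4.} Let $Y$ and $G$ be the orthogonal sums of the $Y_l$ and the $G_l$, $l\ge0$, extended by $I$ and $D$, respectively, to the rest of $\calH$. Then $G\ge0$, $D = YG$, the operator $Y$ is surjective, and the $v_l$ form an orthonormal basis of $\ker Y$. We obtain
$$
T = S\,(XGX^*),\qquad S := VXYX^{-1}.
$$
It suffices to show that $S\in\calP_3^+$. The range $\ran S = \ran V$ is closed, and both $\ker S = X\ker Y$ and $\ker S^* = \ker V^*$ have dimension $k$.

For $n\in\Lambda_0$ put $x_n := (\xi_n+\zeta_nf_n)/\sqrt2$, where $\zeta_n\in\{1,i,-1,-i\}$ takes each value infinitely often. On $\calH_0$ the operator $S$ differs from $V(I+F)$ by a compact operator, and $Fx_n = 2\sqrt2\,\zeta_n\xi_n$. Hence, by \eqref{e:choice},
\begin{equation}\label{e:test}
(Sx_n,x_n) = 2\la\zeta_n+(Vx_n,x_n)+o(1),\qquad|(Vx_n,x_n)|\le1.
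\end{equation}
Let $\calM$ be the closed span of the $x_n$. We claim that
$$
\Phi:\calM\oplus\ker Y\to\ran V,\qquad\Phi(x+v) := VV^*(x+Xv),
$$
is left Fredholm. Let $U:\ell^2\to\calH$ be the isometry which maps the $n$-th unit vector to $\xi_n$. By \eqref{e:choice} we have $\|(I-VV^*)\xi_n\|\le2^{-n}$, so $(I-VV^*)U$ is compact. Therefore $U^*\Phi$ is a compact perturbation of the restriction of $U^*$ to $\calM\oplus\ker Y$. The $x_n$ and the $v_l$ form an orthonormal basis of this space. Their images under $U^*$ have mutually disjoint supports and, by \eqref{e:half}, norms at least $1/2$. So the restriction is bounded below, and the claim follows.

Consequently, the map $(x,y,z)\mapsto x+y+z$ from $\calM\times\ker S\times\ker S^*$ to $\calH$ is left Fredholm. Thus $\calL := \ker S+\ker S^*$ and $\calM+\calL$ are closed, and $\ker S\cap\ker S^*$ and $\calM\cap\calL$ are finite-dimensional. After discarding finitely many $x_n$ we have in addition $\calM\cap\calL = \{0\}$. Let $\calN\supset\calM$ be the subspace from Lemma \ref{l:kernel}. By \eqref{e:test}, the invertible operator $S_\calN$ satisfies \eqref{e:discs} with $w = 2\la$. Theorem \ref{t:three} gives $S_\calN\in\calP_3^+$, and Lemma \ref{l:kernel} gives $S\in\calP_3^+$.
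\end{proof}

We can now prove the main result. The equivalence of (a) and (b) is the theorem of Wu \cite{w2} quoted in the introduction, which our proof does not use.

\begin{thm}\label{t:main}
For a bounded operator $T$ in a separable infinite-dimensional complex Hilbert space the following statements are equivalent.
\begin{enumerate}
\item[{\rm (a)}] $T$ is a finite product of bounded selfadjoint operators.
\item[{\rm (b)}] $\dim\ker T = \dim\ker T^*$, or $\ran T$ is not closed.
\item[{\rm (c)}] $T$ is a product of four bounded selfadjoint operators.
\item[{\rm (d)}] $T$ is a product of five bounded non-negative operators.
\end{enumerate}
Such an operator is a product of four bounded non-negative operators if and only if there is no $\la\in\C\setminus[0,\infty)$ for which $T-\la$ is compact. The numbers in {\rm (c)} and {\rm (d)} cannot be lowered.
\end{thm}
\begin{proof}
Each of (c) and (d) implies (a), and (a) implies (b) by Lemma \ref{l:basic}(iii). Assume (b). If $T$ is not a compact perturbation of a non-zero scalar, then $T\in\calP_4^+$ by Corollary \ref{c:fred} or Proposition \ref{p:sing}, and both (c) and (d) hold.

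Now let $T-\la$ be compact with $\la\ne0$. By Proposition \ref{p:thin} we have $T\in\calP_4$, and $T\in\calP_4^+$ if $\la>0$. Let $P$ be an orthogonal projection with infinite-dimensional range and kernel. Corollary \ref{c:fred} applies to $T(I+P)$, and hence $T = T(I+P)(I+P)^{-1}\in\calP_5^+$.

Suppose that this operator $T$ lies in $\calP_4^+$. In the Calkin algebra we then have $\la = g_1g_2g_3g_4$ with non-negative $g_j$, which are invertible by Lemma \ref{l:basic}(ii). The spectra of $g_1g_2$ and of $g_3g_4 = \la(g_1g_2)^{-1}$ both lie in $(0,\infty)$. This forces $\la>0$, which completes the description of $\calP_4^+$. In particular, $-I\notin\calP_4^+$.

Finally, suppose that $\la I = G_1G_2G_3$ with $\la\ne0$ and selfadjoint $G_j$. The operator $G_1G_2 = \la G_3^{-1}$ is similar to its adjoint, and its spectrum lies in $\la\R\setminus\{0\}$. Hence $\ol\la\in\la\R$, that is, $\la^2\in\R$. So $e^{i\pi/4}I\notin\calP_3$.
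\end{proof}

\begin{rem}
Every compact operator is admissible and hence a product of four non-negative operators. It follows that \eqref{e:adm} becomes superfluous once a single unbounded factor is allowed. Indeed, let $Q\ge0$ be compact and injective. Then every $T\in L(\calH)$ can be written as $T = Q^{-1}(QT)$, a product of five non-negative selfadjoint operators of which only the first is unbounded.
\end{rem}

\section{An application to definitizable pairs}\label{s:appl}
A pair $(A,G)$ of bounded selfadjoint operators is definitizable in the sense of \cite{adp} if $Gp(AG)\ge0$ for some real polynomial $p\ne0$. By \cite[Theorems 4.4 and 4.6]{adp}, the operator $AG$ then has a spectral function on $\R$ whose non-zero critical points are zeros of $p$. Theorem \ref{t:main} shows exactly what is left of this structure when two such operators with real spectrum are multiplied.

\begin{prop}
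For $T\in L(\calH)$ the following statements are equivalent.
\begin{enumerate}
\item[{\rm (a)}] $T = (A_1G_1)(A_2G_2)$ with definitizable pairs $(A_j,G_j)$ of bounded operators such that $\sigma(A_jG_j)\subset\R$, $j=1,2$.
\item[{\rm (b)}] $T$ satisfies \eqref{e:adm} and is not a compact perturbation of a non-real scalar.
\end{enumerate}
In this case the pairs can be chosen without critical points other than zero. If $T$ is invertible, both operators $A_jG_j$ can be chosen similar to selfadjoint operators.
\end{prop}
\begin{proof}
Assume (a). Then \eqref{e:adm} holds by Lemma \ref{l:basic}(iii). If $T-\la$ is compact and $\la\ne0$, the classes $t_j$ of $A_jG_j$ in the Calkin algebra are invertible, have real spectra and satisfy $t_2 = \la t_1^{-1}$. Hence $\la$ is real.

If (b) holds, then $T$ or $-T$ belongs to $\calP_4^+$ by Theorem \ref{t:main}. So $T = A_1G_1A_2G_2$ with selfadjoint $A_j$ and $G_j\ge0$. Both pairs are definitizable with $p=1$. The non-zero spectrum of $A_jG_j$ is that of the selfadjoint operator $G_j^{1/2}A_jG_j^{1/2}$. If $T$ is invertible, then so is $G_j$, and these two operators are similar.
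\end{proof}

\end{document}
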